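\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\BQ}{\mathsf{Q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\d}{\mathrm{d}}
\numberwithin{equation}{section}

\title{A Sharp Gittins Theorem for Robust Experimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker (DM) divides her time among several uncertain arms. She distrusts her model of them and has \textit{multiplier preferences}. Gittins' index theorem is known to fail for such a DM, and we determine how much of it survives. Always pulling the arm with the highest robust index secures at least three quarters of the optimal max-min surplus, whatever the arms, their number and the degree of ambiguity aversion. We find the exact worst-case ratio for every discount factor; it tends to $3/4$ as the discount factor tends to one. The proof shows that the index policy can lose no more than a premium for early resolution of uncertainty, and then bounds this premium sharply. The guarantee carries over to continuous time, including Brownian arms. Under arbitrary recursive variational preferences the index policy still secures $3/8$ of the optimal surplus, but may miss $3/4$.
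\end{abstract}

\noindent {\it JEL classification:} C44; C61; C73; D81

\noindent {\it Keywords:} Model uncertainty; Multi-armed bandits; Gittins index; Multiplier preferences; Timing premium

\section{Introduction}

A hospital that is testing new treatments usually has more than one candidate, and so does a laboratory that is choosing a technology. If the experimenter trusts her statistical model, the theorem of \cite{gittins} tells her what to do. She computes an index for each alternative in isolation and works on the one whose index is highest. Yet new alternatives are precisely those for which a model is hard to trust. An experimenter who guards against misspecification is playing against \textit{nature}, and the most harmful way to distort one alternative depends on the state of all the others.

\cite{pourbabaee} solves a robust experimentation problem with one ambiguous arm and one safe arm. With several uncertain arms, a robust index can still be defined by comparing each of them with a safe arm. However, the resulting policy is not optimal \citep{kimlim,caro}, and the exact solution requires a dynamic program on the joint state of all arms. This leaves a basic question. Can the index policy be arbitrarily bad, or does Gittins' theorem survive in a quantitative form?

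\subsection{Summary of results}

Let $\beta$ be the discount factor, let $r$ be a return that one of the arms guarantees, and let $V^*$ be the optimal max-min value under multiplier preferences. Our main result, theorem \ref{thm:main}, is that every robust index policy $\pi^\gamma$ satisfies
\begin{equation}\label{eq:c}
V(\pi^\gamma)-r\ \geq\ c(\beta)\,(V^*-r),\qquad c(\beta):=1-\max_{n\geq1}\beta^{n+1}(1-\beta^n)>\frac34 .
\end{equation}
The arms can be arbitrary processes with bounded rewards. The constant $c(\beta)$ is best possible for every discount factor, every degree of ambiguity aversion and every number of arms from two upward.

The proof also identifies the source of the loss. We replace the DM's benchmark model by a \textit{fair} one, under which the arms remain independent, and we replace rewards by charges that can only fall. After this change the index policy collects the largest discounted sum of charges on every sample path. Another policy can do better only by resolving uncertainty sooner, which forces nature to pay for its distortions sooner. The loss is therefore at most the premium for early resolution of a falling stream, and we show that this premium never exceeds a quarter of the stream's early-resolution value.

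Theorem \ref{thm:cont} extends the guarantee to continuous time, where the DM may split her effort among arms. Theorem \ref{thm:var} treats all recursive variational preferences, including rectangular multiple priors and arm-specific degrees of distrust. For this wider class we prove a guarantee of $3/8$ and show that the best constant is at most $0.745$; we do not determine it exactly.

\subsection{Related literature and organization of the paper}

The closest works are \cite{kimlim}, with an entropy penalty, and \cite{caro}, with sets of transition probabilities. They introduce robust indices and show that index policies are suboptimal. Kim and Lim also derive performance bounds from dynamic programming duality. To our knowledge, no constant-factor guarantee was known in either model. Exact index theorems hold under other criteria. \cite{cohen} obtain one for coherent nonlinear expectations by relaxing the notion of optimality. \cite{chenurgun} evaluate each arm separately, so that the worst case does not link the arms. \cite{denardo} treat exponential utility of total reward. We keep the usual max-min criterion, and nature is free to coordinate across arms.

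The prevailing charge and the rearrangement argument below are due to \cite{weber}, and \cite{cohen} adapted them to nonlinear expectations. Preference for early resolution goes back to \cite{kreps}. \cite{strzalecki} relates it to ambiguity aversion, and \cite{efs} introduce the timing premium as a measure of it. The upper bound in the proof of theorem \ref{thm:var} is a version of the threshold bound from prophet inequalities \citep{samuelcahn}; see \cite{chawla} for related approximations without ambiguity. The new ingredients here are the change of benchmark, the sharp bound on the timing premium, and the potential function behind theorem \ref{thm:var}.

Section \ref{sec:example} gives an example and section \ref{sec:model} sets up the model. Section \ref{sec:index} constructs the index and the fair benchmark, and section \ref{sec:main} presents the main theorem. Sections \ref{sec:cont} and \ref{sec:var} contain the two extensions, and section \ref{sec:concl} concludes. Proofs are in appendix \ref{sec:proofs}.

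\section{Two-arm example}\label{sec:example}

Take $\beta$ close to one and $n$ with $\beta^n\approx1/2$, and let $L$ be large. The first arm is a known project that pays $L+1$ for $n$ pulls and then expires. The second is a new technology. Its first pull pays $L$ and reveals whether it is sound or defective. A sound technology pays $L$ forever, and a defective one pays nothing more. The DM's model says that a defect is very unlikely, and nature must pay a penalty of about $L/2$ to make it certain. The penalty falls due when the DM looks at the technology.

The indices are $L+1$ and $L$, so the index policy starts with the known project. This earns about $L/2$ in discounted average terms. Nature then makes the technology defective, at a discounted penalty of about $L/4$. The DM's value is about $3L/4$.

Suppose instead that she looks at the technology first. If nature leaves it sound, she gets $L$. Otherwise nature pays the full $L/2$, and she still earns about $L/2$ from the known project. Her value is about $L$ in both cases.

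The two policies collect almost the same rewards in each state of the world. They differ in the date at which nature has to act. We shall see that the date of resolution is the only source of loss in any bandit problem of this kind, and that no problem is worse than this one.

\section{Experimentation model}\label{sec:model}

There are $K$ arms, and one of them is pulled in each period $t=1,2,\dots$. Each pull of arm $i$ reveals an observation in a Polish space. A \textit{history} $x$ of the arm is the finite string of its own observations, starting from the empty string $\varnothing$. The DM's benchmark model is a kernel $P_i(\d x'|x)$ for the history $x'$ after one more pull. That pull pays $R_i(x')$, where $R_i$ is bounded and Borel. Bayesian learning is included by taking $P_i$ to be the predictive distribution.

Let $\Omega$ be the space of infinite observation sequences of all arms. Let $\BP$ be the law on $\Omega$ under which the arms are independent and follow their kernels. A policy $\pi$ selects each arm as a measurable function of what has been observed. We write $\mc G^\pi_t$ for the $\sigma$-field generated by its first $t$ pulls and $R_t$ for its reward in period $t$.

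\begin{assumption}\label{ass:r}
Some arm pays at least $r$ at every pull.
\end{assumption}
Thus $r$ may be the return of a safe arm, or zero if rewards are nonnegative.

\subsection{Ambiguity and the payoff function}

Nature picks any probability measure $\BQ$ on $\Omega$. In particular, its distortion of one arm may depend on everything the other arms have shown. Let $H^\pi_t(\BQ;\BP)\in[0,\infty]$ be the relative entropy of $\BQ$ with respect to $\BP$ on $\mc G_t^\pi$. For $\beta\in(0,1)$ and $\alpha>0$, the multiplier criterion of \cite{hs} is
\begin{equation}\label{eq:J}
J(\pi,\BQ)=\sum_{t\geq1}(1-\beta)\beta^{t-1}\Big(\BE_\BQ[R_t]+\alpha H^\pi_t(\BQ;\BP)\Big).
\end{equation}
We put $V(\pi)=\inf_\BQ J(\pi,\BQ)$ and $V^*=\sup_\pi V(\pi)$. A smaller $\alpha$ means more ambiguity aversion.

We shall use the Gibbs inequality. For bounded $Y$ and relative entropy $H$,
\begin{equation}\label{eq:gibbs}
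\BE_\BQ[Y]+\alpha H(\BQ;\BP)\geq-\alpha\log\BE_\BP\big[e^{-Y/\alpha}\big],
\end{equation}
with equality when $\d\BQ/\d\BP$ is proportional to $e^{-Y/\alpha}$. Accordingly, the certainty equivalent of a bounded function $Y$ of an arm's next history is
\begin{equation}\label{eq:CE}
\CE_x[Y]=-\alpha\log\int e^{-Y(x')/\alpha}P_i(\d x'|x).
\end{equation}

\section{Index analysis}\label{sec:index}

\subsection{The robust index}

Fix an arm and drop its label. Suppose that the DM pays a charge $m$ for each pull and may quit at any time. Her robust value $g(x,m)$ solves
\begin{equation}\label{eq:g}
g(x,m)=\max\{0,k(x,m)\},\qquad k(x,m)=\CE_x\big[(1-\beta)(R-m)+\beta g(\cdot,m)\big].
\end{equation}

\begin{definition}
The \textit{robust index} $\gamma(x)$ is the charge $m$ at which $k(x,m)=0$. An \textit{index policy} $\pi^\gamma$ always pulls an arm with the highest robust index, with any rule for ties. The \textit{prevailing charge} $\zeta(x)$ is the minimum of $\gamma$ over the initial segments of $x$, including $\varnothing$ and $x$. The \textit{balance} is $b(x)=g(x,\zeta(x))$.
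\end{definition}

\begin{lemma}\label{lem:index}
The functions $\gamma,\zeta,b$ are well defined, bounded and Borel. We have $b\geq0$, with $b(x)=0$ exactly when $\gamma(x)=\zeta(x)$; in particular $b(\varnothing)=0$. Moreover
\begin{equation}\label{eq:balance}
b(x)=\CE_x\big[(1-\beta)(R-\zeta(x))+\beta b\big].
\end{equation}
\end{lemma}

\subsection{A fair benchmark}

Define $\ell$ by
\begin{equation}\label{eq:ell}
\alpha\log\ell(x,x')=b(x)-\beta b(x')-(1-\beta)\big(R(x')-\zeta(x)\big).
\end{equation}
Equation \eqref{eq:balance} says that $\ell(x,x')P_i(\d x'|x)$ is a probability kernel. It is nature's worst case when the DM plays this arm alone and pays the prevailing charge. The \textit{fair benchmark} $\BP^\circ$ is the law on $\Omega$ under which the arms are independent and follow these kernels.

For any policy, let $C_t$ be the prevailing charge of the arm pulled in period $t$, evaluated before the pull. Let $I_t\geq0$ be the sum of the balances of the other arms.

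\begin{proposition}\label{prop:rep}
For every $\pi$ and $\BQ$,
\begin{equation}\label{eq:rep}
J(\pi,\BQ)=\sum_{t\geq1}(1-\beta)\beta^{t-1}\Big(\BE_\BQ[C_t-I_t]+\alpha H^\pi_t(\BQ;\BP^\circ)\Big).
\end{equation}
Under an index policy $I_t=0$, and the charges, denoted by $Z_t$, satisfy $Z_1\geq Z_2\geq\dots\geq r$. At every point of $\Omega$ and for every policy,
\begin{equation}\label{eq:X}
\sum_{t\geq1}(1-\beta)\beta^{t-1}C_t\ \leq\ X:=\sum_{t\geq1}(1-\beta)\beta^{t-1}Z_t .
\end{equation}
\end{proposition}

The index policy is thus the best policy in \eqref{eq:rep} in every respect but one, namely the dates at which entropy is paid. The most that any policy could achieve in this respect is to make nature pay all of it at once. This suggests the upper bound
\begin{equation}\label{eq:Vbar}
\overline V:=-\alpha\log\BE_{\BP^\circ}\big[e^{-X/\alpha}\big],
\end{equation}
which is the value of the stream $(Z_t)$ when all uncertainty is resolved in the first period.

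\section{Performance of the index policy}\label{sec:main}

It remains to compare gradual with immediate resolution. The next result does so without any reference to bandits.

\begin{proposition}[Timing premium]\label{prop:timing}
Let $\BP^\circ$ be a probability measure and $(\mc G_t)_{t\geq0}$ a filtration with $\mc G_0$ trivial. Let $Z_1\geq Z_2\geq\dots\geq0$ be bounded, with $Z_t$ measurable with respect to $\mc G_{t-1}$. Define $X$ and $\overline V$ as in \eqref{eq:X} and \eqref{eq:Vbar}. For any probability measure $\BQ$, let $H_t$ be its relative entropy with respect to $\BP^\circ$ on $\mc G_t$. Then
\[
\BE_\BQ[X]+\alpha\sum_{t\geq1}(1-\beta)\beta^{t-1}H_t\ \geq\ c(\beta)\,\overline V .
\]
\end{proposition}

Two forces are at work. If nature depresses the outlook early, its penalty is barely discounted. If it waits while the outlook is good, the DM is already being paid well, because a stream that can only fall is at least as high as its future average. The proof weighs these forces against each other period by period.

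\begin{theorem}\label{thm:main}
Let $\pi^\gamma$ be any index policy.
\begin{enumerate}
\item[(i)] There is a single model $\BQ^\circ$ such that $J(\pi,\BQ^\circ)\leq\overline V$ for all $\pi$. Hence $V^*\leq\overline V$.
\item[(ii)] $V(\pi^\gamma)-r\geq c(\beta)(\overline V-r)\geq c(\beta)(V^*-r)$.
\item[(iii)] $V^*-V(\pi^\gamma)\leq\big(\max_i\gamma_i(\varnothing)-r\big)^2/(8\alpha)$.
\item[(iv)] For every $\alpha>0$, $\beta\in(0,1)$ and $K\geq2$, the infimum of the ratio $(V(\pi^\gamma)-r)/(V^*-r)$ over all problems with $V^*>r$ equals $c(\beta)$.
\end{enumerate}
\end{theorem}

Since $u(1-u)\leq1/4$, we have $c(\beta)\geq1-\beta/4$, and $c(\beta)\to3/4$ as $\beta\to1$. By part (i), the guarantee also holds against lotteries over policies, and against a DM who is told nature's model in advance. It holds again after every history, since any history can be taken as the initial state. Part (iii) shows that the loss vanishes with ambiguity aversion, at a rate that does not depend on $K$ or $\beta$.

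\begin{remark}
Against a safe arm that pays $m$, it is strictly optimal to pull the uncertain arm if $\gamma>m$ and the safe arm if $\gamma<m$. Any index rule that solves all such problems, however ties are broken, must therefore rank arms with different robust indices as $\gamma$ does. No rule of this kind has a better guarantee than $c(\beta)$.
\end{remark}

\section{Continuous time}\label{sec:cont}

Let arm $i$ be a c\`adl\`ag process $\xi_i$ in $\mathbb R^d$ that starts at zero and runs in the arm's own time. It has natural filtration $\mc F_i(\cdot)$ and a progressively measurable flow reward $\rho_i$. All flow rewards lie in an interval of length $D$, and one arm has $\rho_i\geq r$. The arms are independent under the benchmark law $\BP$ on path space.

The DM devotes a share $\mu_{i,t}\geq0$ of her effort to arm $i$, with $\sum_i\mu_{i,t}=1$. Thus arm $i$ has run for $T_i(t)=\int_0^t\mu_{i,u}\d u$ by date $t$. For $s\in\mathbb R_+^K$ put $\mc F(s)=\bigotimes_i\mc F_i(s_i)$. As in \cite{mandelbaum}, the allocation $T$ is admissible if $\{T(t)\leq s\}\in\mc F(s)$ for all $t$ and $s$. The DM's information $\mc G_t^T$ consists of the events $A$ with $A\cap\{T(t)\leq s\}\in\mc F(s)$ for all $s$. With $H^T_t$ the relative entropy on $\mc G_t^T$, her payoff is
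\begin{equation}\label{eq:Jc}
J_c(T,\BQ)=\int_0^\infty\delta e^{-\delta t}\Big(\BE_\BQ\Big[\sum_i\mu_{i,t}\,\rho_i(T_i(t))\Big]+\alpha H_t^T(\BQ;\BP)\Big)\d t .
\end{equation}
Define $V_c(T)$ and $V_c^*$ as before.

Cutting each arm into blocks of length $\Delta$ gives an instance of section \ref{sec:model} with $\beta=e^{-\delta\Delta}$. An observation is the path of increments over a block, and its reward is the average of $\rho_i$ over the block. Let $T^\Delta$ be the allocation that follows an index policy of this instance.

\begin{theorem}\label{thm:cont}
For every $\Delta>0$,
\[
V_c(T^\Delta)-r\ \geq\ \tfrac34\,(V_c^*-r)-(K+2)\,\delta\Delta D .
\]
The constant $3/4$ cannot be replaced by a larger one.
\end{theorem}

\begin{remark}[Brownian arms]
Let $\xi_i(s)=\theta_is+\sigma_iB_i(s)$, where $\theta_i$ has any prior with bounded support, and let the DM be paid the output itself, as in \cite{bolton}. The reward term is then $\int_0^\infty\delta^2e^{-\delta t}\sum_i\BE_\BQ[\xi_i(T_i(t))]\d t$. Write $\d\xi_i=m_i\d s+\sigma_i\d\bar B_i$, with $m_i$ the posterior mean and $\bar B_i$ the innovation process. Let $\BP'$ be the product law under which $\bar B_i$ has drift $-\sigma_i\delta/\alpha$. When the entropy is finite, Girsanov's theorem and optional sampling give
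\[
\alpha H^T_t(\BQ;\BP)=\alpha H^T_t(\BQ;\BP')-\sum_i\BE_\BQ\Big[\delta\sigma_i\bar B_i(T_i(t))+\frac{\sigma_i^2\delta^2}{2\alpha}T_i(t)\Big].
\]
The first term in brackets cancels the noise in output. Integration by parts leaves \eqref{eq:Jc} with benchmark $\BP'$ and the bounded flows $\rho_i=m_i-\sigma_i^2\delta/(2\alpha)$, so theorem \ref{thm:cont} applies. The deduction from $m_i$ is the ambiguity cost of \cite{pourbabaee}. In that paper the DM filters out nature's distortion. Here the distortion applies to what she observes, so it also moves her posterior.
\end{remark}

\section{Other forms of ambiguity aversion}\label{sec:var}

Return to discrete time, and take the observation spaces to be countable to avoid questions of measurability. Replace \eqref{eq:CE} by
\begin{equation}\label{eq:var}
\CE_x[Y]=\inf_q\big\{\BE_q[Y]+\varphi_x(q)\big\}.
\end{equation}
Here $q$ ranges over laws of the next history, and $\varphi_x$ is any penalty with values in $[0,\infty]$ and infimum zero. It may depend on the arm and on its history. The value of a policy is $V(\pi)=U_0$, where $U$ is the bounded solution of
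\[
U_{t-1}=\CE\big[(1-\beta)R_t+\beta U_t\big]
\]
and $\CE$ is the operator of the arm pulled in period $t$. These are the recursive variational preferences of \cite{mmr}. The penalty $\alpha H(q;P_i(\cdot|x))$ gives the recursive form of \eqref{eq:J}, and penalties with values in $\{0,\infty\}$ give rectangular multiple priors. The robust index is again defined through \eqref{eq:g}.

\begin{theorem}\label{thm:var}
Under \eqref{eq:var} and assumption \ref{ass:r}, every index policy satisfies
\[
V(\pi^\gamma)-r\geq\tfrac38\,(V^*-r).
\]
No constant above $0.745$ is valid, even for rectangular multiple priors.
\end{theorem}

A constant-factor guarantee thus holds throughout this class, while the value $3/4$ relies on the entropy penalty. The total entropy of a model does not depend on the order in which the arms are observed, and general penalties lack this property.

\section{Concluding remarks}\label{sec:concl}

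An experimenter who distrusts her model can still evaluate her alternatives one at a time. Under multiplier preferences this costs her less than a quarter of the attainable surplus, however many alternatives there are. The cost arises because an index does not account for the value of making nature move early. Two questions remain open here: the best constant for general variational preferences, and whether $3/4$ continues to hold when each arm has its own multiplier $\alpha_i$.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of lemma \ref{lem:index}}

We use only that $\CE_x$ is monotone, commutes with adding constants, and has $\CE_x[0]=0$. For fixed $m$, equation \eqref{eq:g} is a fixed-point equation for a $\beta$-contraction on bounded Borel functions. Iterating from zero shows that $g$ is jointly Borel and that $0\leq g(x,m)-g(x,m')\leq m'-m$ for $m<m'$. Hence
\[
(1-\beta)(m'-m)\leq k(x,m)-k(x,m')\leq m'-m .
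\]
So $k(x,\cdot)$ has a unique root. The root is Borel in $x$, because $\{\gamma>m\}=\{k(\cdot,m)>0\}$. It lies in $[\inf R,\sup R]$, because $k(x,\inf R)\geq0$ and $g(\cdot,\sup R)=0$. It follows that $0\leq b\leq\sup R-\inf R$.

Since $\zeta(x)\leq\gamma(x)$, we have $b(x)=k(x,\zeta(x))$, which is zero exactly when $\zeta(x)=\gamma(x)$. Let $x'$ extend $x$ by one observation. If $\gamma(x')\geq\zeta(x)$, then $\zeta(x')=\zeta(x)$. Otherwise $g(x',\zeta(x))$ and $b(x')$ are both zero. In either case $g(x',\zeta(x))=b(x')$. Substituting this into $k(x,\zeta(x))$ gives \eqref{eq:balance}.\qed

\subsection{Proof of proposition \ref{prop:rep}}

Let $\ell_t$ be the value of $\ell$ at the pull in period $t$. Under either $\BP$ or $\BP^\circ$, the $t$-th observation follows the kernel of the arm pulled, conditionally on $\mc G^\pi_{t-1}$. So the density of $\BP^\circ$ with respect to $\BP$ on $\mc G_t^\pi$ is $\ell_1\cdots\ell_t$. As $\log\ell$ is bounded,
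\[
H^\pi_t(\BQ;\BP)=H^\pi_t(\BQ;\BP^\circ)+\sum_{s\leq t}\BE_\BQ[\log\ell_s].
\]
The last sum contributes $\alpha\sum_t\beta^{t-1}\BE_\BQ[\log\ell_t]$ to \eqref{eq:J}. Let $B_t$ be the sum of all balances after $t$ pulls. Only the pulled arm's balance changes, so \eqref{eq:ell} gives
\[
(1-\beta)R_t+\alpha\log\ell_t=(1-\beta)(C_t-I_t)+B_{t-1}-\beta B_t .
\]
Multiply by $\beta^{t-1}$ and sum. The last two terms telescope to $B_0=0$, which proves \eqref{eq:rep}.

Now consider an index policy. We claim that in each period every idle arm has $\gamma=\zeta$, and the pulled arm has the highest $\zeta$. This is true in the first period. Suppose it is true in period $t$, when arm $i$ is pulled. If $\gamma_i=\zeta_i$ after the pull, then all arms have $\gamma=\zeta$ and the claim holds in period $t+1$. If $\gamma_i>\zeta_i$ after the pull, then $\zeta_i$ has not changed, and $\gamma_i>\zeta_i\geq\zeta_j=\gamma_j$ for all $j\neq i$. So arm $i$ is pulled again, and the claim again holds.

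Consequently $I_t=0$ and $Z_t=\max_i\zeta_i$, which is nonincreasing in $t$. The arm in assumption \ref{ass:r} has $k(x,r)\geq0$ at every history, so $Z_t\geq r$.

Finally, fix a point of $\Omega$ and a level $m$. Let $N\leq\infty$ count the pairs $(i,n)$, $n\geq0$, for which the prevailing charge of arm $i$ after $n$ observations exceeds $m$. Each period uses a different pair, so any policy has $C_t>m$ in at most $N$ periods. If $Z_t\leq m$, then all $N$ pairs have been used before period $t$, and so $t>N$. Thus $Z_t>m$ exactly when $t\leq N$, and
\[
\sum_t(1-\beta)\beta^{t-1}1_{\{C_t>m\}}\leq1-\beta^{N}=\sum_t(1-\beta)\beta^{t-1}1_{\{Z_t>m\}} .
\]
Integrating over $m$, starting from a lower bound on all the charges, proves \eqref{eq:X}.\qed

\subsection{Proof of proposition \ref{prop:timing}}

We may assume that every $H_t$ is finite. Then $\BQ$ has a density $L_t$ with respect to $\BP^\circ$ on $\mc G_t$, so $\mc G_t$-measurable statements that hold $\BP^\circ$-a.s.\ also hold $\BQ$-a.s. Put
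\[
w_t=(1-\beta)\beta^{t-1}Z_t,\qquad e_t=-\alpha\log\BE_{\BP^\circ}\big[e^{-X/\alpha}\,\big|\,\mc G_t\big],\qquad y_t=e_t-\sum_{s\leq t}w_s .
\]
Then $y_0=\overline V$. The tail $\sum_{s>t}w_s$ lies between $0$ and the $\mc G_t$-measurable variable $\beta^tZ_{t+1}$. Therefore
\begin{equation}\label{eq:y}
0\leq(1-\beta)y_t\leq w_{t+1}\qquad(t\geq0).
\end{equation}

\textit{Step 1: the price of depressing $e_t$.} Let $h_t=H_t-H_{t-1}=\BE_\BQ[\log(L_t/L_{t-1})]$, which is nonnegative. The process $e^{-e_t/\alpha}$ is a $\BP^\circ$-martingale, so Jensen's inequality gives
\[
\BE_\BQ\Big[\frac{e_{t-1}-e_t}{\alpha}\Big]-h_t\leq\log\BE_\BQ\Big[\frac{L_{t-1}}{L_t}e^{(e_{t-1}-e_t)/\alpha}\Big]\leq\log\BE_{\BP^\circ}\big[L_{t-1}e^{(e_{t-1}-e_t)/\alpha}\big]=0 .
\]
Also $\sum_t(1-\beta)\beta^{t-1}H_t=\sum_t\beta^{t-1}h_t$. Hence, for any numbers $\lambda_t\in[0,\beta^{t-1}]$,
\begin{equation}\label{eq:price}
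\alpha\sum_t(1-\beta)\beta^{t-1}H_t\ \geq\ \alpha\sum_t\lambda_th_t\ \geq\ \sum_t\lambda_t\,\BE_\BQ[e_{t-1}-e_t].
\end{equation}

\textit{Step 2: the weights.} Take
\[
\lambda_t=\inf_{j\geq0}\big\{1-\beta^j+\beta^{2j+t-1}\big\},
\]
where $j$ is an integer. These numbers are nonnegative and nonincreasing, and $j=0$ shows that $\lambda_t\leq\beta^{t-1}$. Restricting the infimum to $j\geq1$ gives $\lambda_t\leq1-\beta+\beta\lambda_{t+1}$, that is,
\begin{equation}\label{eq:lambda}
\lambda_t-\lambda_{t+1}\leq(1-\beta)(1-\lambda_{t+1}).
\end{equation}
By \eqref{eq:c}, we also have $c(\beta)=1-\beta(1-\lambda_1)$.

\textit{Step 3: a pathwise inequality.} We have $e_{t-1}-e_t=y_{t-1}-y_t-w_t$, and both $w_t$ and $y_t$ are uniformly $O(\beta^t)$. Summation by parts gives
\begin{multline*}
X+\sum_{t\geq1}\lambda_t(e_{t-1}-e_t)=\lambda_1y_0+(1-\lambda_1)w_1\\
+\sum_{t\geq1}\Big[(1-\lambda_{t+1})w_{t+1}-(\lambda_t-\lambda_{t+1})y_t\Big].
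\end{multline*}
Each bracket is nonnegative by \eqref{eq:y} and \eqref{eq:lambda}. By \eqref{eq:y} with $t=0$, the first two terms add up to at least $[\lambda_1+(1-\lambda_1)(1-\beta)]y_0=c(\beta)\overline V$. Taking expectations under $\BQ$ and using \eqref{eq:price} completes the proof.\qed

\subsection{Proof of theorem \ref{thm:main}}

(i) Define $\BQ^\circ$ by $\d\BQ^\circ/\d\BP^\circ=e^{(\overline V-X)/\alpha}$. Relative entropy on a sub-$\sigma$-field is at most the full relative entropy. So proposition \ref{prop:rep} and the equality case of \eqref{eq:gibbs} give, for every $\pi$,
\[
J(\pi,\BQ^\circ)\leq\BE_{\BQ^\circ}[X]+\alpha H(\BQ^\circ;\BP^\circ)=\overline V .
\]

(ii) For $\pi^\gamma$, formula \eqref{eq:rep} has $C_t-I_t=Z_t$. Apply proposition \ref{prop:timing} to the stream $Z_t-r$ and the filtration generated by $\pi^\gamma$, and take the infimum over $\BQ$.

(iii) Each $Z_t$ lies in $[r,Z_1]$, where $Z_1=\max_i\gamma_i(\varnothing)$. By \eqref{eq:gibbs} and Hoeffding's lemma,
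\[
\BE_\BQ[Z_t]+\alpha H_t^{\pi^\gamma}(\BQ;\BP^\circ)\geq-\alpha\log\BE_{\BP^\circ}\big[e^{-Z_t/\alpha}\big]\geq\BE_{\BP^\circ}[Z_t]-\frac{(Z_1-r)^2}{8\alpha}.
\]
Averaging over $t$ gives $V(\pi^\gamma)\geq\BE_{\BP^\circ}[X]-(Z_1-r)^2/(8\alpha)$. Jensen's inequality gives $\overline V\leq\BE_{\BP^\circ}[X]$.

(iv) Let $n$ attain the maximum in \eqref{eq:c}, and let $r=0$. Use the two arms of section \ref{sec:example}, with benchmark probability $\varepsilon=\exp(-\beta^{n+1}L/\alpha)$ of a defect. Any further arms always pay zero. The first arm has index $L+1$ until it expires, and index $0$ afterwards. The second has initial index $L$. So an index policy pulls the first arm $n$ times and then the second. If $\BQ$ makes the defect certain, then
\[
J(\pi^\gamma,\BQ)=(1-\beta^n)(L+1)+(1-\beta)\beta^nL+\alpha\beta^n\log\frac1\varepsilon\ \leq\ c(\beta)L+1 .
\]
Now let $\pi$ pull the second arm first, stay with it if it is sound, and otherwise move to the first arm. The discounted average reward is $L$ in the former case and at least $(1-\beta^{n+1})L$ in the latter. All uncertainty is resolved in period one, so \eqref{eq:gibbs} gives
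\[
V^*\geq V(\pi)\geq-\alpha\log\Big[e^{-L/\alpha}+\varepsilon\,e^{-(1-\beta^{n+1})L/\alpha}\Big]=L-\alpha\log2 .
\]
Letting $L\to\infty$ shows that the infimum is at most $c(\beta)$. Part (ii) gives the reverse inequality.\qed

\subsection{Proof of theorem \ref{thm:cont}}

Shift the rewards so that they lie in $[0,D]$. All values then lie in $[0,D]$ too. The symbols $J$, $V$ and $V^*$ refer to the block problem, which has the same sample space as the continuous one.

\textit{Step 1: running a block policy in continuous time.} A block policy $\pi$ defines an admissible allocation $T^\pi$, whose information at date $k\Delta$ is $\mc G_k^\pi$. During period $k$, the weight $\delta e^{-\delta t}$ is within a factor $\beta$ of its average $(1-\beta)\beta^{k-1}/\Delta$, and the entropy lies between $H_{k-1}^\pi$ and $H_k^\pi$. Hence
\begin{equation}\label{eq:block}
\beta J(\pi,\BQ)\leq J_c(T^\pi,\BQ)\leq\beta^{-1}J(\pi,\BQ).
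\end{equation}

\textit{Step 2: rounding an allocation.} Given an admissible $T$, we build a block policy $\pi$ that runs ahead of it. Let $n=n(k)$ be the vector of blocks drawn from each arm in the first $k$ periods, and put $\tau_k=\max\{t:T(t)\leq n\Delta\}$. By continuity, some arm has $T_i(\tau_k)=n_i\Delta$. In period $k+1$, pull the first such arm.

This choice depends only on blocks already seen. Indeed, for fixed $n$, the value of $T_i$ at the exit time is the supremum over rational $t\geq0$ of $T_i(t)1_{\{T(t)\leq n\Delta\}}$. Admissibility makes each of these variables $\mc F(n\Delta)$-measurable.

A block is drawn only after $T$ has reached its starting point, so $T_i(\tau_k)\geq(n_i(k)-1)\Delta$ for every $i$. Summing over $i$ gives $\tau_k\geq(k-K)\Delta$. With $k(t)=\lceil t/\Delta\rceil+K$, it follows that
\begin{equation}\label{eq:ahead}
T(t)\leq n(k(t))\Delta\qquad\text{for all }t .
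\end{equation}

If $A\in\mc G_t^T$, then \eqref{eq:ahead} shows that $A\cap\{n(k(t))=n\}\in\mc F(n\Delta)$ for every $n$. Thus $A\in\mc G^\pi_{k(t)}$, and so $H^T_t\leq H^\pi_{k(t)}$. The entropy term of $J_c(T,\BQ)$ is therefore at most $\beta^{-K}$ times that of $J(\pi,\BQ)$.

Next, suppose that $T_i$ first reaches own time $s$ at date $t$. Then $J_c$ gives the reward $\rho_i(s)\d s$ the weight $\delta e^{-\delta t}$. By \eqref{eq:ahead}, $\pi$ collects this reward in a period $k\leq t/\Delta+K+1$, with weight at least $\delta\beta^k\geq\beta^{K+1}\delta e^{-\delta t}$. Rewards are nonnegative, so $J(\pi,\BQ)\geq\beta^{K+1}J_c(T,\BQ)$ for every $\BQ$. Hence $V^*\geq\beta^{K+1}V^*_c$.

\textit{Step 3: conclusion.} Since $1-\beta^j\leq j\delta\Delta$, the first two steps give
\[
V_c(T^\Delta)\geq V(\pi^\gamma)-\delta\Delta D,\qquad V^*\geq V_c^*-(K+1)\delta\Delta D .
\]
Combine these with $V(\pi^\gamma)-r\geq\frac34(V^*-r)$ to obtain the stated inequality.

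For sharpness, embed the example from theorem \ref{thm:main}(iv). Let flows be constant on blocks, and let a defect be revealed by a jump at own time $\Delta$. Then $r=0$ and $D=L+1$, and \eqref{eq:block} gives
\[
V_c(T^\Delta)\leq\beta^{-1}(c(\beta)L+1),\qquad V_c^*\geq\beta(L-\alpha\log2).
\]
Divide by $L$, let $L\to\infty$, and then let $\Delta\to0$.\qed

\subsection{Proof of theorem \ref{thm:var}}

Normalize $r=0$. Lemma \ref{lem:index} remains valid, and so do the facts that an index policy has $I_t=0$ and $C_t=Z_t=\max_i\zeta_i\geq0$. Every recursion below is a monotone $\beta$-contraction. Its solution therefore lies below any bounded supersolution and above any bounded subsolution.

\textit{Step 1: passing to charges.} Define
\[
\CE^\circ_x[Y]=\CE_x\big[(1-\beta)(R-\zeta(x))+\beta b+Y\big]-b(x).
\]
This operator has the form \eqref{eq:var} for some penalty $\varphi_x^\circ$, and \eqref{eq:balance} says that $\inf\varphi_x^\circ=0$. For a policy $\pi$, let $W$ solve
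\begin{equation}\label{eq:W}
W_{t-1}=(1-\beta)C_t+\CE^\circ[\beta W_t].
\end{equation}
With $B_t$ the sum of the balances,
\[
\CE\big[(1-\beta)R_t+\beta(W_t+B_t)\big]=W_{t-1}+B_{t-1}-(1-\beta)I_t .
\]
So $V(\pi)\leq W_0$, with equality for an index policy. In particular $V(\pi^\gamma)\geq0$, and we may assume that $m:=V^*/2>0$.

\textit{Step 2: an upper bound.} For each arm, let $p_i$ solve
\[
p_i(x)=(1-\beta)(\zeta_i(x)-m)^++\CE_x^\circ[\beta p_i].
\]
Since $\zeta_i$ can only fall, $0\leq p_i\leq(\zeta_i-m)^+$. Under any policy, $m+\sum_ip_i$, evaluated at the current histories, is a supersolution of \eqref{eq:W}. Hence $V^*\leq m+\sum_ip_i(\varnothing)$, that is, $\sum_ip_i(\varnothing)\geq m$.

\textit{Step 3: a potential.} For $p\in\mathbb R_+^K$ define
\[
f(p)=\max_{A\subseteq\{1,\dots,K\}}\Big\{\sum_{i\in A}p_i-\frac1{2m}\sum_{i,j\in A,\ i<j}p_ip_j\Big\}.
\]
As a function of $p_i$ alone, each expression in braces is affine with slope at most one. An expression with negative slope is dominated by the one for $A\setminus\{i\}$. So $f$ is convex, nondecreasing and $1$-Lipschitz in each coordinate, and $f(0)=0$.

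Given a nonempty $A$, let $h$ be the largest of its coordinates and $s$ the sum of the others. The sum over pairs is at least $hs+(s^2-hs)/2\geq s^2/2$. The expression in braces is thus at most $h+s-s^2/(4m)\leq h+m$, and
\begin{equation}\label{eq:f}
f(p)\leq m+\max_ip_i .
\end{equation}

\textit{Step 4: a lower bound.} Suppose that an index policy pulls arm $i$ in period $t$. Let $p$ and $p'$ be the vectors of the values $p_j$ before and after the pull. Let $\hat p$ be $p$ with its $i$-th coordinate replaced by $(Z_t-m)^+$. For every law $q$,
\[
p_i\leq\varphi^\circ(q)+(1-\beta)\hat p_i+\beta\,\BE_q[p_i'] .
\]
The properties of $f$ in its $i$-th coordinate then give
\[
f(p)\leq\varphi^\circ(q)+(1-\beta)f(\hat p)+\beta\,\BE_q[f(p')] .
\]
Every coordinate of $\hat p$ is at most $(Z_t-m)^+$. So $f(\hat p)=0\leq Z_t$ if $Z_t\leq m$, and $f(\hat p)\leq Z_t$ by \eqref{eq:f} otherwise. Taking the infimum over $q$ shows that $f(p)$ is a subsolution of \eqref{eq:W}. Hence $V(\pi^\gamma)\geq f(p(\varnothing))$.

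By step 2 and monotonicity, we may scale $p(\varnothing)$ down until its coordinates sum to $m$. Taking $A=\{1,\dots,K\}$ yields
\[
V(\pi^\gamma)\geq m-\frac1{2m}\cdot\frac{m^2}2=\frac38V^* .
\]

\textit{Step 5: the constant is at most $0.745$.} Let $\beta\to1$ and $n\to\infty$ with $\beta^n\to1/2$, and put $\eta=1-\beta$. Arm $0$ pays $1+\eta$ for $n$ pulls and zero afterwards. For $j=1,2,3$, the first pull of arm $j$ pays $1+\eta$ and reveals whether the arm is \textit{live}. This has unambiguous probability $q_j$, and an arm that is not live pays nothing more. At the second pull of a live arm, nature chooses between two observable outcomes at no penalty. Either the arm pays $1$ at this and every later pull, or it pays $d_j/(1-\beta)$ once and nothing more. Take
\[
(q_1,d_1)=(\tfrac15,\tfrac12),\qquad(q_2,d_2)=(\tfrac14,\tfrac25),\qquad(q_3,d_3)=(1,\tfrac3{10}).
\]

For $\beta$ near one, a live arm has index $1$. So an index policy first makes all $n+3$ pulls that pay $1+\eta$. Let $S$ be the sum of $d_j$ over the live arms. Nature now knows $S$ and can hold the continuation value to $\min\{1,S\}$. We have $\BE[S]=1/2$, and $S$ exceeds one only when $S=6/5$, which has probability $1/20$. Hence $\BE[\min\{1,S\}]=0.49$ and $\limsup V(\pi^\gamma)\leq\frac12+\frac12(0.49)=0.745$.

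Alternatively, the DM can try arms $3$, $2$ and $1$ in turn, pulling each twice if it is live. She stays with any arm that pays $1$ forever, and otherwise ends with arm $0$. In the limit, arm $0$ is worth $1/2$. Trying arm $j$ ahead of a continuation worth $v$ is worth $q_j\min\{1,v+d_j\}+(1-q_j)v$. The successive values are $1/2$, $3/5$, $7/10$ and $1$, so $\liminf V^*\geq1$.\qed

\begin{thebibliography}{99}

\bibitem[Bolton and Harris(1999)]{bolton}
Bolton, P. and Harris, C. (1999). Strategic experimentation. \textit{Econometrica}, 67:349--374.

\bibitem[Caro and Das Gupta(2022)]{caro}
Caro, F. and Das Gupta, A. (2022). Robust control of the multi-armed bandit problem. \textit{Annals of Operations Research}, 317:461--480.

\bibitem[Chawla et al.(2025)]{chawla}
Chawla, S., Christou, D., and Dang, T. (2025). Commitment gap via correlation gap. arXiv:2508.20246.

\bibitem[Chen and Urgun(2026)]{chenurgun}
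Chen, J. Y. and Urgun, C. (2026). Schedules and prioritization: A behavioral foundation for multi-armed bandits and stopping problems. arXiv:2606.12044.

\bibitem[Cohen and Treetanthiploet(2022)]{cohen}
Cohen, S. N. and Treetanthiploet, T. (2022). Gittins' theorem under uncertainty. \textit{Electronic Journal of Probability}, 27(17):1--48.

\bibitem[Denardo et al.(2007)]{denardo}
Denardo, E. V., Park, H., and Rothblum, U. G. (2007). Risk-sensitive and risk-neutral multiarmed bandits. \textit{Mathematics of Operations Research}, 32:374--394.

\bibitem[Epstein et al.(2014)]{efs}
Epstein, L. G., Farhi, E., and Strzalecki, T. (2014). How much would you pay to resolve long-run risk? \textit{American Economic Review}, 104:2680--2697.

\bibitem[Gittins(1979)]{gittins}
Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. \textit{Journal of the Royal Statistical Society B}, 41:148--177.

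\bibitem[Hansen and Sargent(2001)]{hs}
Hansen, L. P. and Sargent, T. J. (2001). Robust control and model uncertainty. \textit{American Economic Review}, 91(2):60--66.

\bibitem[Kim and Lim(2016)]{kimlim}
Kim, M. J. and Lim, A. E. B. (2016). Robust multiarmed bandit problems. \textit{Management Science}, 62:264--285.

\bibitem[Kreps and Porteus(1978)]{kreps}
Kreps, D. M. and Porteus, E. L. (1978). Temporal resolution of uncertainty and dynamic choice theory. \textit{Econometrica}, 46:185--200.

\bibitem[Maccheroni et al.(2006)]{mmr}
Maccheroni, F., Marinacci, M., and Rustichini, A. (2006). Dynamic variational preferences. \textit{Journal of Economic Theory}, 128:4--44.

\bibitem[Mandelbaum(1987)]{mandelbaum}
Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. \textit{Annals of Probability}, 15:1527--1556.

\bibitem[Pourbabaee(2021)]{pourbabaee}
Pourbabaee, F. (2021). Robust experimentation in the continuous time bandit problem. arXiv:2104.00102.

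\bibitem[Samuel-Cahn(1984)]{samuelcahn}
Samuel-Cahn, E. (1984). Comparison of threshold stop rules and maximum for independent nonnegative random variables. \textit{Annals of Probability}, 12:1213--1216.

\bibitem[Strzalecki(2013)]{strzalecki}
Strzalecki, T. (2013). Temporal resolution of uncertainty and recursive models of ambiguity aversion. \textit{Econometrica}, 81:1039--1074.

\bibitem[Weber(1992)]{weber}
Weber, R. (1992). On the Gittins index for multiarmed bandits. \textit{Annals of Applied Probability}, 2:1024--1033.

\end{thebibliography}
\end{document}
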